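\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Derivation of the infinitesimal model from Mendelian inheritance
on the optimal time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the integro-differential equation known as the infinitesimal model
from the selection--recombination dynamics of $L$ unlinked additive loci.
Selection acts through a smooth bounded mortality rate, with no smallness or
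convexity assumption. As long as the population remains viable, the trait
distribution solves the infinitesimal equation up to a residual of order
$L^{-1/2}$ which does not grow with time, and the segregational variance changes
by $O(L^{-1/2}+t/L)$. The classical model with constant variance is therefore
valid during $o(L)$ generations, and this time scale is optimal. When the model
has stable steady states, we identify the equation that takes over at times of
order $L$. For a small variance $\e^2$, we obtain the Gaussian approximation and
the ordinary differential equation for the mean trait under the sharp condition
$L\gg\e^{-2}$. The proofs rest on a mixing estimate for ancestral lineages which
is uniform in the number of loci.
\end{abstract}

\noindent{\em 2020 M.S.C.:} 35Q92, 92D10, 92D15, 60J25.

\section{Introduction}

\subsection{Model and question}

The infinitesimal model describes a sexual population, structured by a trait
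$x\in\R$, through the equation
\begin{equation}\label{inf}
\partial_t n=rT_\sigma[n]-(m+\kappa\rho)\,n,\qquad \rho=n(\R),
\end{equation}
where
\[
T_\sigma[n](x)=\iint\Gamma_\sigma\Big(x-\frac{y+y'}2\Big)\frac{n(dy)\,n(dy')}{\rho},
\qquad \Gamma_\sigma(x)=\frac{e^{-x^2/\sigma^2}}{\sigma\sqrt\pi}.
\]
Here $r>0$ is the birth rate, $m(x)$ is the mortality rate and $\kappa>0$
measures competition. Guerand, Hillairet and Mirrahimi \cite{GHM} analysed
\eqref{inf} for $\sigma=\e\ll1$, over $\e^{-2}$ generations and beyond. Most
other results on this model also concern long times. However, \eqref{inf} is
itself an approximation, for a trait coded by many genes, and its known
justification \cite{BEV} covers a fixed number of generations. Selection changes
allele frequencies and correlates the loci, and both effects could accumulate.
We ask for how long, and under how strong a selection, \eqref{inf} describes a
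Mendelian population.

We consider haploid individuals with $L$ unlinked loci. A genotype is a vector
$g\in\Omega=\{-1,1\}^L$, and its trait is
\[
x(g)=x_0+a\cdot g,\qquad a\in(\R\setminus\{0\})^L .
\]
The child of $g$ and $g'$ is the random genotype $g\diamond g'$ with coordinates
$\xi_ig_i+(1-\xi_i)g_i'$, where the $\xi_i$ are independent and uniform in
$\{0,1\}$. We write $\mu\diamond\mu$ for the law of the child of two independent
parents of law $\mu$. The population is a nonnegative measure $N_t$ on $\Omega$
which solves
\begin{equation}\label{mendel}
\frac{d}{dt}N_t=r\rho(t)\,\mu_t\diamond\mu_t-\big(m(x(\cdot))+\kappa\rho(t)\big)N_t,
\qquad \rho(t)=N_t(\Omega),\quad \mu_t=\frac{N_t}{\rho(t)} .
\end{equation}
This finite system of differential equations has a unique global solution. Our
aim is to compare with \eqref{inf} the trait distribution $n_t$, that is, the
image of $N_t$ under $x$.

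\subsection{Assumptions and notations}

We denote by $|\cdot|$ the Euclidean norm. We choose the unit of trait so that
$|a|\le1$, and we set $\alpha=\max_i|a_i|$. In the usual scaling, $\alpha$ is of
order $|a|/\sqrt L$. Functions of $x$ are also regarded as functions on $\Omega$.
We write $\Var_t$ and $\Cov_t$ for variances and covariances under $\mu_t$, and
\[
\bar g_i(t)=\mu_t(g_i),\qquad Z(t)=\mu_t(x),\qquad \bar m(t)=\mu_t(m),\qquad
\sigma(t)^2=\sum_i a_i^2\big(1-\bar g_i(t)^2\big).
\]
The quantity $\sigma(t)^2$ is the genic variance. We assume that $\sigma(0)>0$
and we use the following hypotheses.
\begin{itemize}
\item[(H1)] $m\in C^3(\R)$ is nonnegative, and $m,m',m'',m'''$ are bounded.
\item[(H2)] A threshold $\rho_*>0$ is fixed, with
$\kappa\rho_*>r-\liminf_{|x|\to\infty}m(x)$.
\item[(H3)] $\rho_*<\rho(0)\le M$ and $\mu_0(|x|)\le M$.
\item[(H4)] $\mu_0$ is a product measure, with $|\bar g_i(0)|<1$ for all $i$.
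\end{itemize}
Our estimates hold until the time
\[
T_*=\inf\{t\ge0:\ \rho(t)\le\rho_*\}.
\]
If extreme traits are not viable, that is $\liminf_{|x|\to\infty}m\ge r$, then
any $\rho_*>0$ is allowed. The restriction $t<T_*$ then only excludes
populations close to extinction. It plays the role of the viability assumption
in \cite{GHM}. Hypothesis (H4) is linkage equilibrium at time $0$.

Unless stated otherwise, the positive constants $C,\lambda,\alpha_0$ and those
implied by $O(\cdot)$ depend only on $r,\kappa,m,\rho_*,M$. In particular they
do not depend on $L$, $a$ or $t$. They may change from line to line.

We denote by $S^\sigma_t$ the flow of \eqref{inf} on finite positive measures,
by $W_1,W_2$ the Wasserstein distances, and we set
$\|\nu\|_\BL=\sup\{\nu(\varphi):\|\varphi\|_\infty+\Lip\varphi\le1\}$. It is
immediate that
\begin{equation}\label{lipT}
\|T_\sigma[n]-T_{\sigma'}[n']\|_\BL\le3\|n-n'\|_\BL+n(\R)\,|\sigma-\sigma'| .
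\end{equation}
Hence Gronwall's lemma applies to \eqref{inf} in this norm.

\subsection{Main results}

Our main result is the following.

\begin{theorem}\label{main}
Assume (H1)--(H3) and $\alpha\le\alpha_0$.

\noindent(i) For $t<T_*$, the trait distribution solves
\[
\partial_tn_t=rT_{\sigma(t)}[n_t]-(m+\kappa\rho)n_t+\mathcal E_t,\qquad
|\mathcal E_t(\varphi)|\le C\frac{|a|}{\sigma(t)}\big(\alpha+|a|e^{-\lambda t}\big)\Lip\varphi .
\]
Under (H4), the term $|a|e^{-\lambda t}$ can be omitted.

\noindent(ii) Assume (H4). If $t<T_*$ and $\alpha/\sigma(0)^2+\alpha^2t\le1/C$, then
\[
\Big|\log\frac{\sigma(t)}{\sigma(0)}\Big|\le C\Big(\frac{\alpha}{\sigma(0)^2}+\alpha^2t\Big).
\]

\noindent(iii) Assume (H4), $\alpha\le A/\sqrt L$ and $\sigma(0)\ge1/A$. There
is $c_A>0$ such that, for $L$ large, $0\le t\le T$ and $s+t<\min(T_*,c_AL)$,
\[
\big\|n_{s+t}-S^{\sigma(0)}_tn_s\big\|_\BL\le C_{A,T}\Big(\frac1{\sqrt L}+\frac sL\Big).
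\]
\end{theorem}

Part (i) holds for arbitrarily correlated initial data, and the error does not
grow with time. Its order is optimal: when $a_i=L^{-1/2}$, take for $\varphi$
the distance to the lattice that carries $n_t$.

To follow a single solution of \eqref{inf} for a long time, one needs some
stability. Consider a sequence of models indexed by $L$, with $a_i=A_i/\sqrt L$
and $|A_i|\le1$, satisfying (H1)--(H4). Suppose that $\rho(0)=\rho_0$,
$Z(0)\to z_0$ and
\[
\frac1L\sum_i\delta_{(A_i,\bar g_i(0))}\rightharpoonup\pi,\qquad
\sigma_0^2:=\int A^2(1-u^2)\,\pi(dA,du)>0 .
\]
By the central limit theorem, $n_0\to n^0:=\rho_0\,\mathcal N(z_0,\sigma_0^2)$.
We make the following assumption on the limit equation.
\begin{itemize}
\item[(H5)] There are a compact interval $J\subset(0,\infty)$ with $\sigma_0$ in
its interior, and steady states $\bar n_\sigma$ of \eqref{inf}, continuous in
$\sigma\in J$, with masses $\bar\rho_\sigma>\rho_*$. For every $M'$ there is
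$\delta_0>0$ such that $\|S^\sigma_tn-\bar n_\sigma\|_\BL\to0$ as $t\to\infty$,
uniformly over $\sigma\in J$ and over $n$ with
$\|n-\bar n_\sigma\|_\BL\le\delta_0$ and $n(x^2)\le M'$. The solution
$S_t^{\sigma_0}n^0$ keeps a mass larger than $\rho_*$ and converges to
$\bar n_{\sigma_0}$.
\end{itemize}
For $v\in\R$, let $f^v$ solve the linear equation
\begin{equation}\label{rare}
\partial_tf=r\iint\Gamma_\sigma\Big(\cdot-\frac{y+y'}2\Big)\frac{f(dy)\,\bar n_\sigma(dy')}{\bar\rho_\sigma}
-\big(m(\cdot+v)+\kappa\bar\rho_\sigma\big)f,\qquad f_0=\bar n_\sigma .
\end{equation}
It describes the carriers of a rare allele of effect $v$. We set
\[
\chi_T(\sigma)=-\frac1T\,\partial_v^2\log f^v_T(\R)\Big|_{v=0},\qquad
\chi(\sigma)=\lim_{T\to\infty}\chi_T(\sigma).
\]

\begin{theorem}\label{limit}
In this setting, assume (H5).

\noindent(i) If $t_L=o(L)$, then
$\sup_{t\le t_L}\|n_t-S^{\sigma_0}_tn^0\|_\BL\to0$ as $L\to\infty$.

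\noindent(ii) Let $\tau_1>0$ be such that $\sigma(t)\in J$ on $[0,L\tau_1]$ for
all large $L$; this holds if $\tau_1$ is small. Every subsequence has a further
subsequence along which, for $0<\tau\le\tau_1$,
\[
\sigma(L\tau)\to\bar\sigma(\tau),\qquad n_{L\tau}\to\bar n_{\bar\sigma(\tau)},\qquad
\max_i\big|\bar g_i(L\tau)-w(\tau;A_i,\bar g_i(0))\big|\to0 .
\]
The limit $\chi(\bar\sigma(\tau))$ exists, and $w(\tau;A,u)$ solves
\begin{equation}\label{slow}
\begin{gathered}
\partial_\tau w=\chi(\bar\sigma)\,A(1-w^2)(Aw-\Lambda),\qquad w(0;A,u)=u,\\
\bar\sigma^2=\int A^2(1-w^2)\,d\pi,\qquad
\Lambda=\frac1{\bar\sigma^2}\int A^3w(1-w^2)\,d\pi .
\end{gathered}
\end{equation}
\end{theorem}

Thus, however strong the selection, it affects the long-term evolution of the
loci only through the number $\chi$, which is computed from \eqref{inf}. It
follows from \eqref{slow} that
\[
\frac{d}{d\tau}\bar\sigma^2=-2\chi(\bar\sigma)\int A^2(1-w^2)(Aw-\Lambda)^2\,d\pi .
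\]
Except in degenerate cases, the variance is therefore not constant at times of
order $L$.

We do not prove (H5), and it is used only in Theorem \ref{limit}. In the regime
of \cite{GHM}, neither (H5) nor a condition on $T_*$ is needed.

\begin{theorem}\label{small}
Assume (H1), (H2) and (H4). Fix $\rho(0)>\rho_*$ and $Z(0)=z_0$ with
$m(z_0)<r-\kappa\rho_*$. Constants may now depend on $\rho(0)$ and $z_0$.

\noindent(i) If $|a|$ is small enough, then $T_*=\infty$ and, for all $t\ge0$,
\[
\Var_t(x)\le C|a|^2,\quad |\dot Z+\sigma^2m'(Z)|\le C|a|\sigma^2,\quad
|\kappa\rho-r+m(Z)|\le C\big(|a|+e^{-\kappa\rho_*t}\big).
\]

\noindent(ii) Let $\e=\sigma(0)\to0$, with $|a|=O(\e)$, $\alpha=O(\e/\sqrt L)$
and $L\e^2\to\infty$. Then $Z(\tau/\e^2)$ converges locally uniformly to the
solution of $\dot{\bar Z}=-m'(\bar Z)$, $\bar Z(0)=z_0$. Moreover, if
$t_\e=o(L/\e^2)$,
\[
\sup_{t\le t_\e}\ \e^{-1}\,W_1\big(n_t/\rho(t),\,\mathcal N(Z(t),\e^2)\big)\to0 .
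\]

\noindent(iii) Let $a_i=|a|/\sqrt L$ for all $i$.
\begin{itemize}
\item If $\bar g_i(0)=0$, $\e=|a|\to0$ and $L\e^2\to\ell\in(0,\infty)$, then the
limit equation in (ii) becomes
$\dot{\bar Z}=-\big(1-(\bar Z-z_0)^2/\ell\big)m'(\bar Z)$.
\item If $m$ is even, $m''(0)>0$, $z_0=0$, $L$ is even and
$\bar g_i(0)=(-1)^i/2$, then, for $|a|$ small enough and all $t\ge0$,
$\sigma(t)^2\le4|a|^2\exp\big(-m''(0)|a|^2t/(2L)\big)$.
\end{itemize}
\end{theorem}

The first example shows that the condition $L\e^2\to\infty$ is necessary. The
second, with $|a|$ fixed and $L\to\infty$, shows that the time scale $L$ in
Theorem \ref{main} is optimal.

These results follow from estimates on the first two moments of the genotype.

\begin{theorem}\label{moments}
Assume (H1)--(H3) and $\alpha\le\alpha_0$, and let $t<T_*$.

\noindent(i) For every $\theta\in\R^L$,
$\ \Var_t(\theta\cdot g)\le C\big(|\theta|^2+e^{-\lambda t}\Var_0(\theta\cdot g)\big)$.

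\noindent(ii) Assume (H4). There are functions $\beta(t),\gamma(t)$, the same for
all loci, such that
\begin{equation}\label{wright}
\frac d{dt}\artanh\bar g_i=\beta a_i+\gamma a_i^2\bar g_i+O(|a_i|^{5/2}),\qquad
|\beta+m'(Z)|+|\gamma-m''(Z)|\le C|a| .
\end{equation}
\end{theorem}

\subsection{State of the art}

The model goes back to Fisher \cite{Fi} and Bulmer \cite{Bu}, and the equation
for the mean trait to Lande \cite{La76}. For small variance, \eqref{inf} and its
variants were studied in \cite{CGP,Pa,GHM}. The stability of concentrated steady
states, in a weighted Hilbert space, was proved in \cite{HM}. Weak selection is
treated in \cite{Ra17,Ra21}, and discrete generations with convex selection in
\cite{CLP,CPS,KMP}. All these works take the operator $T_\sigma$ as given.

The closest earlier result is due to Barton, Etheridge and V\'eber \cite{BEV}.
They prove that traits are Gaussian within families, conditionally on a finite
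pedigree and on the ancestral traits, with an error of order $L^{-1/2}$. Their
constants depend on the number of generations. Their setting includes genetic
drift and mutation, which we leave out. To our knowledge, Theorem \ref{main} is
the first derivation of \eqref{inf} with an error that is uniform in time. The
accuracy of the model under strong selection was investigated, formally and
numerically, by Turelli and Barton \cite{TB}.

For a fixed number of loci and vanishing selection, multilocus systems approach
linkage equilibrium \cite{Na,NHB}. Courau, Lambert and Schertzer \cite{CLS} let
$L\to\infty$ in a diffusion model with quadratic log-fitness, assuming that
recombination is strong compared with selection. In our regime the two forces
have the same size. The trait distribution need not be Gaussian, and the
correlations between loci contribute to its variance at leading order. With
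$\beta=-m'(Z)$ and $\gamma=m''(Z)$, equation \eqref{wright} is the classical
weak selection approximation of Wright \cite{Wr} and Barton \cite{Ba}. Equations
such as \eqref{rare}, for a major gene in a polygenic background, appear in
\cite{La83,DOC}.

Our method combines three classical tools: ancestral lines under recombination
\cite{BB}, Feynman--Kac semigroups \cite{DM}, and mixing through a contracting
coupling, in the spirit of \cite{DF,HMS}. The use of the dissipation of moments
by reproduction is inspired by \cite{GHM}. What is new is a mixing estimate on
$\Omega$ that is uniform in $L$ and requires no smallness of $m$.

\subsection{Plan of the paper}

Section \ref{s:mix} contains the mixing estimate. Theorem \ref{moments} is proved
in Sections \ref{s:var} and \ref{s:freq}. Theorems \ref{main}, \ref{limit} and
\ref{small} are deduced from it in Sections \ref{s:main}, \ref{s:limit} and
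\ref{s:small}.

\section{Mixing along ancestral lineages}\label{s:mix}

In Sections \ref{s:mix}--\ref{s:main}, we assume (H1)--(H3) and all times belong
to $[0,T_*)$.

\subsection{The lineage process}

Let $P_t\Phi(g)=\E\,\Phi(g\diamond g')$, where $g'$ has law $\mu_t$. Equation
\eqref{mendel} reads
\begin{equation}\label{gen}
\frac d{dt}\mu_t(\Phi)=\mu_t(\cL_t\Phi),\qquad \cL_t=r(P_t-1)+\bar m(t)-m,\qquad
\dot\rho=\rho\,(r-\bar m-\kappa\rho).
\end{equation}
Let $G_u$ be the Markov process which jumps at rate $r$ to $G_{u-}\diamond g'$,
where $g'$ is an independent partner of law $\mu_u$. Set $X_u=x(G_u)$, let
$k_{s,t}$ be the number of jumps in $(s,t]$, and define
\[
W_{s,t}=\exp\int_s^t\big(\bar m(u)-m(X_u)\big)du,
\]
\[
Q_{s,t}\Phi(g)=\E_g\big[W_{s,t}\Phi(G_t)\big],\qquad
Q'_{s,t}\Phi(g)=\E_g\big[2^{-k_{s,t}}W_{s,t}\Phi(G_t)\big].
\]
Here $\E_g$ refers to $G_s=g$. The semigroups $Q$ and $Q'$ have generators
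$\cL_t$ and $\cL_t-\frac r2P_t$. In particular $\mu_sQ_{s,t}=\mu_t$.

For weights $b$ with $b_i\ge|a_i|$ and $|b|\le2$, we set
\[
d_b(g,\tilde g)=|x(g)-x(\tilde g)|+|b\circ(g-\tilde g)|,\qquad
\|\Phi\|_b=\|\Phi\|_\infty+\Lip_{d_b}\Phi,
\]
where $\circ$ is the coordinatewise product. This norm is submultiplicative.
When $b_i=|a_i|$ for all $i$, we write $\|\Phi\|$. Note that
$\|\Phi\|_b\le\|\Phi\|$.

\begin{proposition}\label{mix}
If $\alpha\le\alpha_0$, then for all such $b$ and all $s\le t$,
\[
\|Q_{s,t}\Phi\|_b\le C\|\Phi\|_b,\qquad
\|Q'_{s,t}\Phi\|_b\le Ce^{-\lambda(t-s)}\|\Phi\|_b .
\]
If $\mu_t(\Phi)=0$, then moreover
$\|Q_{s,t}\Phi\|_b\le Ce^{-\lambda(t-s)}\|\Phi\|_b$.
\end{proposition}

We start with elementary bounds. By (H2), there are
$0<\eta\le\min(r,\kappa\rho_*)$ and $R$ such that $r-\kappa\rho_*-m(x)\le-\eta$
for $|x|\ge R$. We have $\rho\le C_0\rho_*$ with
$C_0=\max(M,r/\kappa)/\rho_*$, and
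$\int_s^t\bar m=\int_s^t(r-\kappa\rho)+\log(\rho(s)/\rho(t))$. Therefore
\begin{equation}\label{W}
W_{s,t}\le C_0e^{(r-\eta)(t-s)},\qquad\text{and}\qquad
W_{s,t}\le C_0e^{-\eta(t-s)}\ \text{ if $|X_u|>R$ on $[s,t)$}.
\end{equation}
Since $\E|x(g\diamond g')|\le\frac12(|x(g)|+|x(g')|)+1$, we also have
$\frac d{dt}N_t(|x|)\le-\eta N_t(|x|)+C$. After enlarging $R$, this gives
\begin{equation}\label{tight}
\mu_t(|x|)\le R/2,\qquad \mu_t(\{|x|\le R\})\ge1/2 .
\end{equation}
We set $K=\|m'\|_\infty$, we fix $p\ge4$ with $r2^{-p/2}\le\eta/2$, and we let
$\lambda_1=\eta/(8p)$. Since $k_{s,t}$ is a Poisson variable,
\begin{equation}\label{poisson}
\E\,2^{-pk_{s,t}/2}\le e^{-(r-\eta/2)(t-s)} .
\end{equation}

\subsection{A coupling}

Let $G$ and $\tilde G$ start from $g$ and $\tilde g$ at time $s$, and use the
same jump times, partners and coins $\xi$. Put $\Delta_u=G_u-\tilde G_u$. The
coordinate $\Delta_{u,i}$ equals $\Delta_{s,i}$ if all the coins $\xi_i$ in
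$(s,u]$ are equal to $1$. We call this event $\mathcal R_{i,u}$. Otherwise
$\Delta_{u,i}=0$. The two weights satisfy
\[
|\log W_{s,t}-\log\tilde W_{s,t}|\le KI,\qquad I=\int_s^t|a\cdot\Delta_u|\,du .
\]
Fix $T<T_*$, and let $H=H(T)\ge1$ be the supremum of $Q_{s,t}1(g)$ over
$s\le t\le T$ and $g\in\Omega$. We claim that, if $K\alpha\le\lambda_1$,
\begin{align}
\E_g\big[2^{-k_{s,t}}W_{s,t}\big]&\le CHe^{-4\lambda_1(t-s)},\label{sub}\\
\E_g\big[W_{s,t}\,d_b(G_t,\tilde G_t)\big]&\le CH^2e^{-\lambda_1(t-s)}d_b(g,\tilde g).\label{contr}
\end{align}

By H\"older's inequality, the left side of \eqref{sub} is at most
$H^{1-1/p}(\E_g[2^{-pk_{s,t}}W_{s,t}])^{1/p}$. So \eqref{sub} follows from
\eqref{W} and \eqref{poisson}.

Next, let $W^\circ$ be the weight computed with the $i$-th coordinate of $G$
frozen at $g_i$. It does not depend on the coins $\xi_i$, it equals $W_{s,t}$ on
$\mathcal R_{i,t}$, and $W^\circ\le e^{2K\alpha(t-s)}W_{s,t}$. Hence
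\[
\E_g[W_{s,t}\mathbf 1_{\mathcal R_{i,t}}]=\E_g[2^{-k_{s,t}}W^\circ]\le CHe^{-2\lambda_1(t-s)} .
\]
We multiply by $b_i^2\Delta_{s,i}^2$, sum over $i$ and use the Cauchy--Schwarz
inequality to get
\begin{equation}\label{ham}
\E_g\big[W_{s,t}|b\circ\Delta_t|\big]\le CHe^{-\lambda_1(t-s)}|b\circ\Delta_s| .
\end{equation}
At a jump time $u$ we have $a\cdot\Delta_u=\frac12a\cdot\Delta_{u-}+\zeta_u$,
with $\zeta_u=\sum_ia_i\Delta_{u-,i}(\xi_i-\frac12)$. The conditional
expectation of $|\zeta_u|$ given the past is at most $|a\circ\Delta_{u-}|$. Thus
\[
|a\cdot\Delta_t|\le2^{-k_{s,t}}|a\cdot\Delta_s|+\sum_{\text{jumps }u\in(s,t]}2^{-k_{u,t}}|\zeta_u| .
\]
We multiply by $W_{s,t}=W_{s,u}W_{u,t}$, and we use \eqref{sub} after time $u$
and \eqref{ham} before. This gives
\[
\E_g\big[W_{s,t}|a\cdot\Delta_t|\big]\le CHe^{-4\lambda_1(t-s)}|a\cdot\Delta_s|
+CH^2|b\circ\Delta_s|\int_s^te^{-4\lambda_1(t-u)-\lambda_1(u-s)}du ,
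\]
and \eqref{contr} follows.

\subsection{A uniform bound on reproductive values}

We now show that $H\le C$. Stopping the process when it enters $\{|x|\le R\}$
and using \eqref{W}, we find $s\le t\le T$ and $g$ with $|x(g)|\le R$ and
$Q_{s,t}1(g)\ge H/C_0$. Since $\mu_s(Q_{s,t}1)=1$, \eqref{tight} provides
$\tilde g$ with $|x(\tilde g)|\le R$ and $Q_{s,t}1(\tilde g)\le2$. We couple the
processes started from $g$ and $\tilde g$, and we consider the probability
$\E^*[Y]=\E_g[W_{s,t}Y]/Q_{s,t}1(g)$. By Jensen's inequality,
\begin{equation}\label{jensen}
2\ge Q_{s,t}1(g)\,\E^*\big[\tilde W_{s,t}/W_{s,t}\big]\ge\frac H{C_0}\exp(-K\,\E^*I).
\end{equation}
If $Y\ge0$ depends only on the history up to time $u$, the Markov property gives
$\E^*Y\le C_0\E_g[W_{s,u}Y]$. We use this in two ways. First, by \eqref{contr},
\[
\E^*|a\cdot\Delta_u|\le CH^2e^{-\lambda_1(u-s)} .
\]
Second, given $k_{s,u}=k$, the events $\mathcal R_{i,u}$ are independent and
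have probability $2^{-k}$. So $a\cdot\Delta_u$ is a sum of independent terms,
with mean at most $2R\,2^{-k}$ in absolute value and variance at most
$4\cdot2^{-k}$. Rosenthal's inequality states that
$\E|\sum Y_i|^p\le C_p\big((\sum\E Y_i^2)^{p/2}+\sum\E|Y_i|^p\big)$ for
independent centered variables. It yields
\[
\E_g\big[|a\cdot\Delta_u|^p\,\big|\,k_{s,u}=k\big]\le C\big(2^{-kp/2}+\alpha^{p-2}\big).
\]
With \eqref{W} and \eqref{poisson}, we deduce a bound that does not involve $H$:
\[
\E^*|a\cdot\Delta_u|\le\big(\E^*|a\cdot\Delta_u|^p\big)^{1/p}
\le C\big(e^{-4\lambda_1(u-s)}+\alpha^{1/2}e^{r(u-s)}\big).
\]
We use the second bound for $u-s\le h$ and the first for $u-s>h$. By
\eqref{jensen}, there is a constant $C_1$ such that, for every $h>0$,
\[
H\le2C_0\exp\Big(C_1\big(1+\alpha^{1/2}e^{rh}+H^2e^{-\lambda_1h}\big)\Big).
\]
Set $H_0=2C_0e^{3C_1}$. Choose $h$ with $4H_0^2e^{-\lambda_1h}\le1$, and then
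$\alpha_0$ with $\alpha_0^{1/2}e^{rh}\le1$ and $K\alpha_0\le\lambda_1$. With
these choices, $H\le2H_0$ implies $H\le H_0$. The function $H(T)$ is continuous
and $H(0)=1$, so $H(T)\le H_0$ for all $T<T_*$.

\subsection{The proof of Proposition \ref{mix}}

Write $d=d_b(g,\tilde g)$. By \eqref{sub}, \eqref{contr} and the Markov property,
\[
\E_g[W_{s,t}I]\le Cd,\qquad \E_g[2^{-k_{s,t}}W_{s,t}I]\le Ce^{-\lambda_1(t-s)}d,
\]
and the same bounds hold with $\tilde W$. Since
$|W-\tilde W|\le KI(W+\tilde W)$, we obtain the estimate on $Q'$, as well as
\begin{equation}\label{DF}
\Lip_{d_b}(Q_{s,t}\Phi)\le Ce^{-\lambda_1(t-s)}\Lip_{d_b}\Phi+C\|\Phi\|_\infty .
\end{equation}
This proves the first two statements.

Let $\Phi\ge0$ and $B>0$. On $\{I\le B\}$ we have $W\le e^{KB}\tilde W$, while
$\E_g[W\mathbf 1_{I>B}]\le Cd/B$. With \eqref{contr}, this gives
\[
Q_{s,t}\Phi(g)\le e^{KB}Q_{s,t}\Phi(\tilde g)+Cd\,\|\Phi\|_b\big(B^{-1}+e^{-\lambda_1(t-s)}\big).
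\]
Here $d\le|x(g)|+|x(\tilde g)|+4$. We integrate against $\mu_s$, once in $g$ and
once in $\tilde g$, and we use \eqref{tight}. It follows that for every
$\delta>0$ there are $c_\delta,T_\delta>0$ such that, if $t-s\ge T_\delta$ and
$\Phi\ge0$,
\begin{equation}\label{harnack}
c_\delta\big(\mu_t(\Phi)-\delta\|\Phi\|_b\big)\le Q_{s,t}\Phi
\le c_\delta^{-1}\mu_t(\Phi)+\delta\|\Phi\|_b\qquad\text{on }\{|x|\le R\}.
\end{equation}

Now let $\mu_t(\Phi)=0$, $\|\Phi\|_b\le1$ and $\Phi_s=Q_{s,t}\Phi$. Then
$\mu_s(\Phi_s)=0$ and $\|\Phi_s\|_b\le C_2$ for a constant $C_2$. The function
$j(s)=\mu_s(|\Phi_s|)$ is nondecreasing, and $\mu_u(\Phi_u^\pm)=j(u)/2$. For
$s\le u$,
\[
|\Phi_s|=Q_{s,u}|\Phi_u|-2\min\big(Q_{s,u}\Phi_u^+,\,Q_{s,u}\Phi_u^-\big).
\]
The lower bound in \eqref{harnack} and \eqref{tight} thus give
$j(u-T_\delta)\le j(u)-c_\delta C_2\delta/2$ whenever $j(u)\ge3C_2\delta$. Hence
$j(s)\to0$ as $t-s\to\infty$, at a rate that depends only on the constants.

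The upper bound in \eqref{harnack}, applied to $|\Phi_u|$, then shows that
$\sup_{|x|\le R}|\Phi_s|\to0$. For the other genotypes, we stop the process when
it enters $\{|x|\le R\}$ or at time $s+h$, whichever comes first. By \eqref{W},
\[
\|\Phi_s\|_\infty\le C_0\sup_{s\le u\le s+h}\ \sup_{|x|\le R}|\Phi_u|+C_0C_2e^{-\eta h}.
\]
So $\|\Phi_s\|_\infty\to0$, and $\|\Phi_s\|_b\to0$ by \eqref{DF}, again at a
uniform rate. There is therefore a constant $T_0$ such that
$\|\Phi_{t-T_0}\|_b\le1/2$. Since $\Phi_{t-T_0}$ is centered, we can iterate,
and the last statement follows. \qed

\section{Estimates on the covariances; the proof of Theorem \ref{moments}-(i)}\label{s:var}

Let $y=\theta\cdot g$. Under $\E_s$, let $g,g'$ be independent with law $\mu_s$,
and let $g^c=g\diamond g'$. The pairs $(g,g^c)$ and $(g',g^c)$ have the same
law. Moreover
\[
y(g^c)=\frac{y(g)+y(g')}2+\zeta,\qquad
\zeta=\sum_i\theta_i(g_i-g_i')\Big(\xi_i-\frac12\Big),\qquad \E_s\zeta^2\le|\theta|^2 .
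\]
For a function $\Phi$, we set from now on
\[
\Phi_{s,t}=Q_{s,t}\big(\Phi-\mu_t(\Phi)\big).
\]
Thus $\mu_s(\Phi_{s,t})=0$ and
$\|\Phi_{s,t}\|_b\le Ce^{-\lambda(t-s)}\|\Phi\|_b$. By \eqref{gen} and the
symmetry between the parents,
\[
\frac d{ds}\mu_s(y\,\Phi_{s,t})=r\,\E_s\big[(y(g^c)-y(g))\Phi_{s,t}(g^c)\big]
=r\,\E_s\big[\zeta\,\Phi_{s,t}(g^c)\big].
\]
Hence
\begin{equation}\label{cov}
\Cov_t(y,\Phi)=\Cov_0(y,\Phi_{0,t})+r\int_0^t\E_s\big[\zeta\,\Phi_{s,t}(g^c)\big]ds .
\end{equation}
Set $Y(t)=\Var_t(y)^{1/2}$ and $Y_*(t)=|\theta|+e^{-\lambda t}Y(0)$. We obtain
\begin{equation}\label{cov1}
|\Cov_t(y,\Phi)|\le CY_*(t)\|\Phi\| .
\end{equation}

When $y=g_i$ and (H4) holds, we can say more. Changing the $i$-th coordinate of
a genotype changes a function $\Psi$ by at most $4|a_i|\,\|\Psi\|$. In
\eqref{cov}, we average first over $g_i$ in the initial term and over $\xi_i$ in
the integral. This gives
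\begin{equation}\label{cov2}
|\Cov_t(g_i,\Phi)|\le C|a_i|\,\|\Phi\|,\qquad
|\dot{\bar g}_i|=|\Cov_t(g_i,m)|\le C|a_i| .
\end{equation}
We shall also use that, for fixed $g'$, the average over the coins satisfies
\begin{equation}\label{partner}
\big\|\E_\xi\Psi(\cdot\diamond g')\big\|\le2\|\Psi\| .
\end{equation}
Indeed, with $b_i=|a_i|$, we have
$\E_\xi d_b(g\diamond g',\tilde g\diamond g')\le2d_b(g,\tilde g)$.

We return to a general $\theta$. Let $\Theta_s=Q'_{s,t}1$, so that
$\|\Theta_s\|\le Ce^{-\lambda(t-s)}$, and let $\hat y=y-\mu_s(y)$. We have
$\frac d{ds}\mu_s(y)=-\Cov_s(y,m)$, and therefore
\[
\frac d{ds}\mu_s(\hat y^2\Theta_s)
=r\,\E_s\Big[\Big(\hat y(g^c)^2-\frac12\hat y(g)^2\Big)\Theta_s(g^c)\Big]
+2\Cov_s(y,m)\Cov_s(y,\Theta_s).
\]
By symmetry, the squares of the parental values cancel, and the expectation is
\[
\E_s\Big[\Big(\frac12\hat y(g)\hat y(g')+\zeta\big(\hat y(g)+\hat y(g')\big)+\zeta^2\Big)\Theta_s(g^c)\Big].
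\]
In the first term we condition on $g'$ and use \eqref{cov1} and
\eqref{partner}. In the other two we use the Cauchy--Schwarz inequality. We find
\[
Y(t)^2\le Ce^{-\lambda t}Y(0)^2+C\int_0^te^{-\lambda(t-s)}\big(Y_*(s)Y(s)+Y_*(s)^2\big)ds .
\]
Since $CY_*Y\le\frac\lambda2Y^2+C'Y_*^2$, Gronwall's lemma gives
$Y(t)^2\le C(|\theta|^2+e^{-\lambda t/2}Y(0)^2)$. \qed

\section{Dynamics of the allele frequencies; the proof of Theorem \ref{moments}-(ii)}\label{s:freq}

\subsection{Perturbing the mortality of a lineage}

Let $U$ be a function on $\Omega$. Start $G$ from $\mu_0$, and let $\hat\mu_t$
be the law of $G_t$ weighted by $W_{0,t}\exp(-\int_0^tU(G_u)du)$ and normalized.
Set $F_t[U]=\hat\mu_t(m+U)-\bar m(t)$. The total weight is
$\exp(-\int_0^tF_s[U]ds)$, and
\begin{equation}\label{pert}
\frac d{dt}\hat\mu_t(\Phi)=\hat\mu_t(\cL_t\Phi-U\Phi)+F_t[U]\,\hat\mu_t(\Phi).
\end{equation}
Define
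\begin{gather*}
e^U_t(\Phi)=-\int_0^t\mu_s(U\Phi_{s,t})\,ds,\qquad \ell_t[U]=\mu_t(U)+e^U_t(m),\\
B_t[U,U']=e_t^U(U')+\int_0^t\Big(\ell_s[U']\,e^U_s(m_{s,t})-e^U_s(U'm_{s,t})\Big)ds .
\end{gather*}
These quantities do not depend on $b$. By Proposition \ref{mix},
$|\ell_t[U]|\le C\|U\|_\infty$ and $|B_t[U,U']|\le C\|U\|_b\|U'\|_b$.

\begin{lemma}\label{expand}
If $\|U\|_b\le1/C$, then $F_t[U]=\ell_t[U]+B_t[U,U]+O(\|U\|_b^3)$.
\end{lemma}

\begin{proof}
Let $e_t=\hat\mu_t-\mu_t$. It has zero mass, and
$\hat\mu_s(\Phi_{s,t})=e_s(\Phi_{s,t})$. By \eqref{pert},
\begin{gather}
e_t(\Phi)=e^U_t(\Phi)+\int_0^t\Big(F_s[U]\,e_s(\Phi_{s,t})-e_s(U\Phi_{s,t})\Big)ds,\label{duh}\\
F_t[U]=\mu_t(U)+e_t(U)+e_t(m).\label{F}
\end{gather}
Let $E(t)$ be the supremum of $|e_s(\Phi)|$ over $s\le t$ and $\|\Phi\|_b\le1$.
Then $|F_t[U]|\le C(E(t)+\|U\|_b)$, and so
$E\le C\|U\|_b+C(E+\|U\|_b)^2$. Since $E$ is continuous and $E(0)=0$, we get
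$E\le C\|U\|_b$. Consequently
$e_t(\Phi)=e^U_t(\Phi)+O(\|U\|_b^2\|\Phi\|_b)$ and
$F_t[U]=\ell_t[U]+O(\|U\|_b^2)$. We insert these expansions in \eqref{duh} with
$\Phi=m$, and then in \eqref{F}.
\end{proof}

We now define
\[
\beta(t)=-\ell_t[m'],\qquad \gamma(t)=\ell_t[m'']+2B_t[m',m'] .
\]
By Lemma \ref{expand}, for small $v\in\R$,
\begin{equation}\label{shift}
F_t[m(\cdot+v)-m]=-\beta(t)\,v+\tfrac12\gamma(t)\,v^2+O(|v|^3).
\end{equation}

\subsection{Decoupling a locus from the trait}

In the rest of this section we assume (H4) and we fix a locus $i$. We use the
weights $b_i=1$ and $b_j=|a_j|$ for $j\ne i$, for which $\|g_i\|_b\le2$.

\begin{lemma}\label{dec}
Let $\psi\in\{m',m''\}$ and $\|\Phi\|\le1$. Then
\[
e_s^{g_i\psi}(\Phi)=\bar g_i(s)\,e_s^\psi(\Phi)+O(|a_i|),\qquad
e_s^{\psi}(g_i\Phi)=\bar g_i(s)\,e_s^\psi(\Phi)+O(|a_i|^{1/2}).
\]
\end{lemma}

\begin{proof}
By \eqref{cov2},
\[
\mu_u(g_i\psi\Phi_{u,s})=\bar g_i(s)\,\mu_u(\psi\Phi_{u,s})
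+O\big(|a_i|(1+s-u)e^{-\lambda(s-u)}\big).
\]
Integrating in $u$ gives the first estimate.

For the second, let $\hat g_u=g_i-\bar g_i(u)$ and $\Theta_u=Q'_{u,s}\Phi$.
Fixing the coin $\xi_i$ changes $\Theta_u(g\diamond g')$ by
$O(|a_i|\|\Theta_u\|)$. Splitting according to its value, we get
\[
P_u(\hat g_u\Theta_u)(g)=\tfrac12\hat g_u(g)\,P_u\Theta_u(g)
+\tfrac12\Cov_u\big(g_i,\E_\xi\Theta_u(g\diamond\cdot)\big)+O(|a_i|\|\Theta_u\|),
\]
where the covariance is taken over the partner. It is $O(|a_i|\|\Theta_u\|)$ by
\eqref{cov2} and \eqref{partner}. Using also $|\dot{\bar g}_i|\le C|a_i|$, we
obtain $(\partial_u+\cL_u)(\hat g_u\Theta_u)=O(|a_i|e^{-\lambda(s-u)})$,
uniformly on $\Omega$. Since $Q$ is positive and $Q1\le C$, Duhamel's formula
gives
\[
\big\|Q_{u,s}(\hat g_s\Phi)-\hat g_u\Theta_u\big\|_\infty\le C|a_i| .
\]
By \eqref{cov2}, $\mu_u(\psi\hat g_u\Theta_u)$ and $\mu_s(\hat g_s\Phi)$ are
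$O(|a_i|)$. Hence $\mu_u\big(\psi\,(\hat g_s\Phi)_{u,s}\big)=O(|a_i|)$. The same
quantity is $O(e^{-\lambda(s-u)})$ by Proposition \ref{mix} in the norm
$\|\cdot\|_b$. We take the geometric mean of the two bounds and integrate in
$u$.
\end{proof}

Recall that $|\bar g_i(s)-\bar g_i(t)|\le C|a_i|(t-s)$ and
$\|m_{s,t}\|\le Ce^{-\lambda(t-s)}$. Lemma \ref{dec} and \eqref{cov2} then give,
for $\psi\in\{m',m''\}$,
\begin{equation}\label{repl}
\begin{gathered}
\ell_t[g_i\psi]=\bar g_i(t)\,\ell_t[\psi]+O(|a_i|),\\
B_t[g_im',m']+B_t[m',g_im']=2\bar g_i(t)\,B_t[m',m']+O(|a_i|^{1/2}).
\end{gathered}
\end{equation}

\subsection{Conclusion}

Let $p^\pm=\mu_t(\{g_i=\pm1\})$, and let $\mu_t^\pm$ be the law of the other
coordinates conditioned on $g_i=\pm1$. Set
\[
U^\pm(g)=m\big(x(g)+a_i(\pm1-g_i)\big)-m(x(g)).
\]
The function $m+U^\pm$ does not depend on $g_i$, and it equals $m$ on
$\{g_i=\pm1\}$. If $\Phi$ does not depend on $g_i$, then neither does $P_t\Phi$.
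For such $\Phi$, the symmetry between the parents gives
$(\mu_t\diamond\mu_t)(\mathbf 1_{g_i=\pm1}\Phi)=\mu_t(\mathbf 1_{g_i=\pm1}P_t\Phi)$.
Therefore
\[
\frac d{dt}\big(p^\pm\mu^\pm_t(\Phi)\big)=p^\pm\mu_t^\pm\big(\cL_t\Phi-U^\pm\Phi\big).
\]
By (H4), $\mu_0^\pm$ is the marginal of $\mu_0$ on the other coordinates. By
uniqueness for this linear equation, $\mu_t^\pm$ is the marginal of the solution
of \eqref{pert} with $U=U^\pm$, and $\frac d{dt}\log p^\pm=-F_t[U^\pm]$. We have
obtained the exact formula
\[
\frac d{dt}\artanh\bar g_i=-\tfrac12\big(F_t[U^+]-F_t[U^-]\big).
\]
By (H1), $U^\pm=a_i(\pm1-g_i)m'+O(a_i^2)$ in the norm $\|\cdot\|_b$, and
$U^+-U^-=2a_im'-2a_i^2g_im''+O(|a_i|^3)$ uniformly. Lemma \ref{expand} yields
\[
\frac d{dt}\artanh\bar g_i=-a_i\ell_t[m']
+a_i^2\big(\ell_t[g_im'']+B_t[g_im',m']+B_t[m',g_im']\big)+O(|a_i|^3).
\]
With \eqref{repl}, this is the first part of \eqref{wright}.

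Finally, Theorem \ref{moments}-(i) and (H4) give $\Var_t(x)\le C|a|^2$. For
$\psi\in\{m',m''\}$, it follows that $\mu_t(\psi)=\psi(Z)+O(|a|)$. Since
$\Phi_{u,s}$ is centered, it also follows that
$|e^\psi_s(\Phi)|\le C|a|\,\|\Phi\|$. Hence $\ell_t[\psi]=\psi(Z)+O(|a|)$ and
$B_t[m',m']=O(|a|)$, which is the second part of \eqref{wright}. \qed

\section{Derivation of the infinitesimal equation; the proof of Theorem \ref{main}}\label{s:main}

{\bf (i) The residual.} Given the parents $g,g'$, the trait of the child is
$\frac12(x(g)+x(g'))$ plus a sum of independent symmetric variables bounded by
$\alpha$. Their total variance is
\[
V(g,g')=\frac12\sum_ia_i^2(1-g_ig_i'),\qquad\text{and}\qquad \E_tV=\frac{\sigma(t)^2}2 .
\]
We use the mean central limit theorem \cite{Go}: a sum of independent centered
variables $Y_i$ with total variance $V$ is within $W_1$-distance
$\sum\E|Y_i|^3/V$ of $\mathcal N(0,V)$. Here this distance is at most $\alpha$.
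So the law of the trait of the child is within $W_1$-distance
\begin{equation}\label{family}
\alpha+\sqrt2\,\big|V(g,g')-\E_tV\big|/\sigma(t)
\end{equation}
of the Gaussian law prescribed by $T_{\sigma(t)}$.

For fixed $g'$, the function $V$ is affine in $g$, and its average over $g$ is
affine in $g'$. In both cases the coefficients satisfy $|\theta_i|\le a_i^2$.
Thus $|\theta|^2\le\alpha^2|a|^2$ and $\Var_0(\theta\cdot g)\le|a|^4$. Under
(H4) we even have $\Var_0(\theta\cdot g)\le|\theta|^2$. By Theorem
\ref{moments}-(i) and the law of total variance,
\[
\E_t(V-\E_tV)^2\le C\big(\alpha^2|a|^2+|a|^4e^{-\lambda t}\big),
\]
and the last term is absent under (H4). We average \eqref{family} over the
parents. Since $\sigma\le|a|$ and $\rho\le C$, this proves (i).

\medskip
\noindent{\bf (ii) The variance.} For $s\le t$, let
$v_i=\artanh\bar g_i(t)-\artanh\bar g_i(s)$, $v=\max_i|v_i|$ and
$\phi=\int_s^t\beta$. By \eqref{wright}, $v_i=a_i\phi+O(a_i^2(t-s))$. The
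function $\log(1-\tanh^2)$ is $2$-Lipschitz. Hence
$\bar g_i(t)-\bar g_i(s)=\omega_iv_i$ with
$\omega_i\ge e^{-2v}(1-\bar g_i(s)^2)$, and $|\log(\sigma(t)/\sigma(s))|\le v$.
Now
\[
Z(t)-Z(s)=\sum_ia_i\omega_iv_i=\big(\phi+O(\alpha(t-s))\big)\sum_ia_i^2\omega_i ,
\]
and the left side is bounded by \eqref{tight}. So
$|\phi|\le Ce^{2v}/\sigma(s)^2+C\alpha(t-s)$, and
$v\le C\alpha e^{2v}/\sigma(s)^2+C\alpha^2(t-s)$. Since $v$ is continuous in $t$
and vanishes at $t=s$, we conclude that
\begin{equation}\label{v}
v\le C\Big(\frac\alpha{\sigma(s)^2}+\alpha^2(t-s)\Big)
\end{equation}
whenever the bracket is small enough. Taking $s=0$ proves (ii).

\medskip
\noindent{\bf (iii) The comparison.} By (i), (ii) and \eqref{lipT}, $n$ solves
\eqref{inf} with $\sigma=\sigma(0)$ on $[s,s+t]$, up to an error of order
$L^{-1/2}+(s+T)/L$ in $\|\cdot\|_\BL$. Gronwall's lemma concludes. \qed

\section{The limit of many loci; the proof of Theorem \ref{limit}}\label{s:limit}

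In this section, constants may also depend on $J$. Let $t^J$ be the exit time of
$\sigma(t)$ from $J$.

\medskip
\noindent{\bf Step 1. Tracking the steady states.} Before $\min(t^J,T_*)$, the
second moment of $n_t$ is bounded by some $M'$, by \eqref{tight} and Theorem
\ref{moments}-(i). Also $|\dot\sigma|\le CL^{-1/2}$ by \eqref{cov2}. So Theorem
\ref{main}-(i) and Gronwall's lemma give
\begin{equation}\label{window}
\|n_{s+t}-S_t^{\sigma(s)}n_s\|_\BL\le C_TL^{-1/2}\qquad\text{for }0\le t\le T .
\end{equation}
By (H5) and the Lipschitz continuity of the flow, a solution of \eqref{inf} that
starts within $\delta$ of $\bar n_\sigma$, with second moment at most $M'$,
stays within $\omega(\delta)$ of it. Here $\omega(\delta)\to0$ as $\delta\to0$,
uniformly on $J$.

Fix $\delta<\delta_0$ so small that $\omega(\delta)+\delta<\min_J\bar\rho_\sigma-\rho_*$.
Choose $T$ such that these solutions are within $\delta/2$ of $\bar n_\sigma$ at
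time $T$. Choose $s_0$ such that $S^{\sigma_0}_sn^0$ is within $\delta/2$ of
$\bar n_{\sigma_0}$ for $s\ge s_0$. On $[0,s_0]$, $n_t$ converges uniformly to
$S^{\sigma_0}_tn^0$, whose mass exceeds $\rho_*$. For $L$ large, \eqref{window}
and an induction show that $\|n_s-\bar n_{\sigma(s)}\|_\BL\le\delta$ at the
times $s=s_0+kT$. At intermediate times the distance is at most
$\omega(\delta)+\delta$. In particular the mass stays above $\rho_*$, so $T_*$
is not reached before $t^J$, and
\begin{equation}\label{track}
\lim_{s_0\to\infty}\ \limsup_{L\to\infty}\ \sup_{s_0\le t\le t^J}\|n_t-\bar n_{\sigma(t)}\|_\BL=0 .
\end{equation}
By Theorem \ref{main}-(ii), $t^J\ge cL$ for some $c>0$, and
$\sigma(t)\to\sigma_0$ uniformly on $[0,t_L]$. This proves (i).

\medskip
\noindent{\bf Step 2. The allele frequencies.} Let
$\phi_L(\tau)=L^{-1/2}\int_0^{L\tau}\beta$. By \eqref{wright}, for
$\tau\le\tau_1$,
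\begin{equation}\label{integ}
\artanh\bar g_i(L\tau)=\artanh\bar g_i(0)+A_i\phi_L(\tau)
+A_i^2\int_0^\tau\gamma(L\tau')\,\bar g_i(L\tau')\,d\tau'+O(\tau_1L^{-1/4}).
\end{equation}
Some locus has $|A_i|\ge\sigma(0)$. For this locus, \eqref{v} and \eqref{integ}
give $|\phi_L(\tau)-\phi_L(\tau')|\le C|\tau-\tau'|+o(1)$. Along a subsequence,
$\phi_L$ thus converges uniformly to a Lipschitz function $\phi$, and the
bounded functions $\gamma(L\,\cdot)$ converge weakly-$*$ to some $\bar\gamma$.
Let $w$ solve
\[
\partial_\tau w=(1-w^2)\big(A\dot\phi+A^2\bar\gamma\,w\big),\qquad w(0;A,u)=u .
\]
It is continuous in $(A,u)\in[-1,1]^2$ and uniformly Lipschitz in $\tau$. Hence
$\int_0^\tau(\gamma(L\tau')-\bar\gamma(\tau'))\,w\,d\tau'\to0$ uniformly in
$(\tau,A,u)$. Gronwall's lemma applied to \eqref{integ} then gives
$\max_i|\bar g_i(L\tau)-w(\tau;A_i,\bar g_i(0))|\to0$. It follows that
$\sigma(L\tau)\to\bar\sigma(\tau)$, with $\bar\sigma$ as in \eqref{slow}, and
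$n_{L\tau}\to\bar n_{\bar\sigma(\tau)}$ by \eqref{track}. Moreover,
\[
\frac1L\sum_iA_i\big(\bar g_i(L\tau)-\bar g_i(0)\big)=\frac{Z(L\tau)-Z(0)}{\sqrt L}\to0 .
\]
So $\int Aw\,d\pi$ is constant. Differentiating, we find
$\dot\phi=-\bar\gamma\Lambda$. It remains to prove that
$\bar\gamma=\chi(\bar\sigma)$.

\medskip
\noindent{\bf Step 3. Identification of the coefficient.} Fix
$\tau\in(0,\tau_1)$ and $T>0$, and let $s=L\tau$. Start $G$ from $\mu_s$ at time
$s$, and set
\[
\mathcal M_L(v)=\E\exp\int_s^{s+T}\big(\bar m(t)-m(X_t+v)\big)dt .
\]
Lemma \ref{expand} does not use (H4), so \eqref{shift} applies with initial time
$s$. It gives $\partial_v^2\log\mathcal M_L(0)=-\int_s^{s+T}\gamma^{s}(t)\,dt$,
where $\gamma^s$ is defined like $\gamma$, with all integrals starting at $s$.
By Proposition \ref{mix},
$|\gamma^s(t)-\gamma(t)|\le C(1+t-s)e^{-\lambda(t-s)}$. Therefore
\[
\int_s^{s+T}\gamma(t)\,dt=-\partial_v^2\log\mathcal M_L(0)+O(1),
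\]
with a constant independent of $T$.

On $[s,s+T]$, the weighted law of $G_t$ that defines $\mathcal M_L(v)$ is
bounded by $e^{T\|m\|_\infty}\mu_t$. The average of \eqref{family}, with one
parent drawn from this law, thus tends to $0$. By \eqref{track}, the weighted
law of $X_t$ solves \eqref{rare} with $\sigma=\bar\sigma(\tau)$, up to an error
that vanishes in $\|\cdot\|_\BL$. Here we used that
$r-\bar m\to\kappa\bar\rho_\sigma$. By Gronwall's lemma,
$\mathcal M_L(v)\to f^v_T(\R)/\bar\rho_\sigma$ for each $v$. The third
derivatives of $\log\mathcal M_L$ are bounded by a constant $C_T$, so the second
derivatives converge as well. The same argument shows that $\chi_T$ is
continuous on $J$. We have proved that
\[
\limsup_{L\to\infty}\Big|\frac1T\int_{L\tau}^{L\tau+T}\gamma(t)\,dt-\chi_T(\bar\sigma(\tau))\Big|\le\frac CT .
\]
As functions of $\tau$, these sliding averages also converge weakly-$*$ to
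$\bar\gamma$. Hence $|\bar\gamma-\chi_T(\bar\sigma)|\le C/T$ almost everywhere.
The continuous functions $\chi_T(\bar\sigma(\cdot))$ therefore converge
uniformly as $T\to\infty$, and their limit equals $\bar\gamma$. \qed

\section{The regime of small variance; the proof of Theorem \ref{small}}\label{s:small}

{\bf (i)} Hypothesis (H3) holds with $M=\max(\rho(0),|z_0|+1)$, and
$\alpha\le|a|\le\alpha_0$. Before $T_*$, Theorem \ref{moments} gives
$\Var_t(x)\le C|a|^2$ and
\[
\dot Z=\sum_ia_i\dot{\bar g}_i=\sigma^2\big(\beta+O(\alpha)\big)=-\sigma^2\big(m'(Z)+O(|a|)\big).
\]
By Sard's theorem, $m$ has a regular value $h\in(m(z_0),r-\kappa\rho_*)$. The
set $\{m=h\}$ is compact by (H2), so $|m'|$ is bounded below on it. For $|a|$
small, $\frac d{dt}m(Z)<0$ whenever $m(Z)=h$. Thus $m(Z)\le h$, and
$\bar m\le h+C|a|<r-\kappa\rho_*$. By \eqref{gen}, $\rho$ cannot reach $\rho_*$,
so $T_*=\infty$. Finally, $D=\kappa\rho-r+m(Z)$ satisfies
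$\dot D=-\kappa\rho D+O(|a|)$, which gives the last estimate.

\medskip
\noindent{\bf (ii)} We have $\alpha/\e^2\to0$ and $\alpha^2t_\e\to0$. By Theorem
\ref{main}-(ii), $\sigma(t)/\e\to1$ uniformly on $[0,t_\e]$. We may choose
$t_\e\gg\e^{-2}$, so the convergence of $Z(\tau/\e^2)$ follows from (i).

Let $q_t$ be the law of $(x-Z(t))/\e$ under $\mu_t$. It is centered, with
bounded variance. In this variable, the residual of Theorem \ref{main}-(i) is
$O(\alpha/\e)$. The selection term is $O(\e)$, because
$\mu_t(|m-\bar m|)\le C\e$. The drift $\dot Z/\e$ is also $O(\e)$. Hence
\[
\partial_tq=r\big(T_1[q]-q\big)+o(1)\qquad\text{in }\|\cdot\|_\BL,\text{ uniformly on }[0,t_\e].
\]
For a centered probability $q$, Tanaka's inequality (see \cite{Ra17}) reads
$W_2(T_1[q],\mathcal N(0,1))^2\le\frac12W_2(q,\mathcal N(0,1))^2$. By convexity
of $W_2^2$, the equation without the error term therefore contracts the
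$W_2$-distance to $\mathcal N(0,1)$ by a factor $e^{-rT/4}$ in time $T$. We
compare $q$ with a solution of that equation on $[t-T,t]$. For $t\le T$ we
compare on $[0,t]$ instead, and use that $q_0\to\mathcal N(0,1)$ by the central
limit theorem. This gives
\[
\limsup_{\e\to0}\ \sup_{t\le t_\e}\|q_t-\mathcal N(0,1)\|_\BL\le Ce^{-rT/4}
\]
for every $T$. Since the variances are bounded, the convergence holds in $W_1$.

\medskip
\noindent{\bf (iii)} In the first example, all the $\bar g_i$ are equal by
symmetry. So $\sigma^2=\e^2-(Z-z_0)^2/L$, and we conclude by (i).

In the second example, $x_0=0$. The equation and the initial datum are invariant
under permutations of loci of equal parity. They are also invariant under
$g\mapsto-g$ followed by the exchange of the loci $2j-1$ and $2j$ for all $j$.
Hence $\bar g_i=(-1)^iu(t)$ and $Z=0$. Subtracting the equations \eqref{wright}
for two consecutive loci eliminates $\beta$, and gives
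\[
\frac d{dt}\artanh u=\frac{|a|^2}L\Big(m''(0)\,u+O(|a|^{1/2})\Big),\qquad u(0)=\frac12 .
\]
For $|a|$ small, $u$ is increasing and $\artanh u\ge m''(0)|a|^2t/(4L)$. Since
$\sigma^2=|a|^2(1-u^2)\le4|a|^2e^{-2\artanh u}$, the proof is complete. \qed

\begin{thebibliography}{99}\small
\bibitem{BB} E.~Baake, M.~Baake. Ancestral lines under recombination.
arXiv:2002.08658.
\bibitem{Ba} N.~H.~Barton. The maintenance of polygenic variation through a
balance between mutation and stabilizing selection. {\em Genet. Res.} 47 (1986).
\bibitem{BEV} N.~H.~Barton, A.~M.~Etheridge, A.~V\'eber. The infinitesimal
model: definition, derivation, and implications. {\em Theor. Popul. Biol.} 118
(2017), 50--73.
\bibitem{Bu} M.~G.~Bulmer. {\em The Mathematical Theory of Quantitative
Genetics}. Oxford University Press, 1980.
\bibitem{CGP} V.~Calvez, J.~Garnier, F.~Patout. Asymptotic analysis of a
quantitative genetics model with nonlinear integral operator. {\em J. \'Ec.
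polytech. Math.} 6 (2019).
\bibitem{CLP} V.~Calvez, T.~Lepoutre, D.~Poyato. Ergodicity of the Fisher
infinitesimal model with quadratic selection. {\em Nonlinear Anal.} 238 (2024),
113392.
\bibitem{CPS} V.~Calvez, D.~Poyato, F.~Santambrogio. Uniform contractivity of
the Fisher infinitesimal model with strongly convex selection. {\em Anal. PDE}
18 (2025), 1835--1874.
\bibitem{CLS} P.~Courau, A.~Lambert, E.~Schertzer. The gene's-eye view of
quantitative genetics. arXiv:2502.12831.
\bibitem{DOC} L.~Dekens, S.~Otto, V.~Calvez. The best of both worlds: combining
population genetic and quantitative genetic models. {\em Theor. Popul. Biol.}
148 (2022).
\bibitem{DM} P.~Del Moral. {\em Feynman--Kac Formulae}. Springer, 2004.
\bibitem{DF} W.~Doeblin, R.~Fortet. Sur des cha\^\i nes \`a liaisons
compl\`etes. {\em Bull. Soc. Math. France} 65 (1937).
\bibitem{Fi} R.~A.~Fisher. The correlation between relatives on the supposition
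of Mendelian inheritance. {\em Trans. R. Soc. Edinb.} 52 (1918).
\bibitem{Go} L.~Goldstein. Bounds on the constant in the mean central limit
theorem. {\em Ann. Probab.} 38 (2010).
\bibitem{GHM} J.~Guerand, M.~Hillairet, S.~Mirrahimi. A moment-based approach
for the analysis of the infinitesimal model in the regime of small variance.
arXiv:2309.09567.
\bibitem{HMS} M.~Hairer, J.~C.~Mattingly, M.~Scheutzow. Asymptotic coupling and
a general form of Harris' theorem with applications to stochastic delay
equations. {\em Probab. Theory Related Fields} 149 (2011).
\bibitem{HM} M.~Hillairet, S.~Mirrahimi. Analysis of the steady solutions of the
Fisher's infinitesimal model; a Hilbertian approach. arXiv:2603.01983.
\bibitem{KMP} K.~A.~Khudiakova, J.~Maas, F.~Pedrotti. $L^\infty$-optimal
transport of anisotropic log-concave measures and exponential convergence in
Fisher's infinitesimal model. arXiv:2402.04151.
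\bibitem{La76} R.~Lande. Natural selection and random genetic drift in
phenotypic evolution. {\em Evolution} 30 (1976).
\bibitem{La83} R.~Lande. The response to selection on major and minor mutations
affecting a metrical trait. {\em Heredity} 50 (1983).
\bibitem{Na} T.~Nagylaki. The evolution of multilocus systems under weak
selection. {\em Genetics} 134 (1993).
\bibitem{NHB} T.~Nagylaki, J.~Hofbauer, P.~Brunovsk\'y. Convergence of
multilocus systems under weak epistasis or weak selection. {\em J. Math. Biol.}
38 (1999).
\bibitem{Pa} F.~Patout. The Cauchy problem for the infinitesimal model in the
regime of small variance. {\em Anal. PDE} 16 (2023).
\bibitem{Ra17} G.~Raoul. Macroscopic limit from a structured population model to
the Kirkpatrick--Barton model. {\em Bull. Sci. Math.} 205 (2025), 103697.
\bibitem{Ra21} G.~Raoul. Exponential convergence to a steady-state for a
population genetics model with sexual reproduction and selection.
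arXiv:2104.06089.
\bibitem{TB} M.~Turelli, N.~H.~Barton. Genetic and statistical analyses of
strong selection on polygenic traits: what, me normal? {\em Genetics} 138
(1994).
\bibitem{Wr} S.~Wright. Evolution in populations in approximate equilibrium.
{\em J. Genetics} 30 (1935).
\end{thebibliography}

\end{document}
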